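\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\HH}{\mathcal H^-(\bar\rho)}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[Anticyclotomic Iwasawa invariants]{Anticyclotomic Iwasawa invariants in Hida families\\ via Gross points modulo $p$}
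\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Castella--Kim--Longo on the variation of anticyclotomic Iwasawa invariants in Hida families. The analytic invariants of the forms in the family are read off from one mod $p$ eigenform of weight two. The theta element of that eigenform annihilates the residual Selmer group, which in turn determines the algebraic invariants. The proof needs no big Heegner points, no two-variable $p$-adic $L$-functions, and no divisibility in the main conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Greenberg--Vatsal \cite{GV} and Emerton--Pollack--Weston \cite{EPW} showed how the cyclotomic Iwasawa invariants of a $p$-ordinary newform are governed by its residual representation and its bad Euler factors. Castella--Kim--Longo \cite{CKL} proved the corresponding result in the definite anticyclotomic setting, by interpolating Heegner points over the whole Hida family. In this paper we prove their theorem by reducing modulo $p$ at the outset, so that nothing has to be interpolated.

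We first describe the setting. Let $p>3$, and let $\bar\rho:G_\Q\to\GL_2(\F)$ be the residual representation of a newform of weight $2$ and trivial nebentypus. Write $N(\bar\rho)$ for its tame conductor. Let $K$ be an imaginary quadratic field whose discriminant $-D_K$ is prime to $pN(\bar\rho)$. An integer $N$ prime to $D_K$ factors as $N^+N^-$, where the primes dividing $N^+$ split in $K$ and those dividing $N^-$ are inert. Denote by $\HH$ the set of $p$-ordinary $p$-stabilized newforms $f$, of any weight $k\geqslant2$ and any level $\Gamma_0(N_f)\cap\Gamma_1(p^r)$ with $N_f$ prime to $pD_K$, such that $\bar\rho_f\simeq\bar\rho$ and $N_f^-=N(\bar\rho)^-$.

Let $K_\infty/K$ be the anticyclotomic $\Z_p$-extension, with Galois group $\Gamma$. A form $f\in\HH$ with coefficients in a $p$-adic ring of integers $\cO$ has a $p$-adic $L$-function $L_p(f/K)$ in $\Lambda=\cO[[\Gamma]]$, recalled in \S\ref{ss:L}. It also has a self-dual divisible Galois module $A_f$ with an ordinary quotient $A_f^-$ at $p$, recalled in \S\ref{ss:twist}, and a minimal Selmer group
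\[
\Sel(K_\infty,f)=\ker\Bigl\{H^1(K_\infty,A_f)\to\prod_{w\nmid p}H^1(K_{\infty,w},A_f)\times\prod_{w\mid p}H^1(K_{\infty,w},A_f^-)\Bigr\}.
\]
The main conjecture predicts that $\Sel(K_\infty,f)^\vee$ is $\Lambda$-torsion, with characteristic ideal generated by $L_p(f/K)$. We write $\mu^{\rm an}(f),\lambda^{\rm an}(f)$ for the Iwasawa invariants of $L_p(f/K)$, and $\mu^{\rm alg}(f),\lambda^{\rm alg}(f)$ for those of $\Sel(K_\infty,f)^\vee$. The following is \cite[Theorem~2]{CKL}.

\begin{introthm}\label{main}
Assume that:
\begin{itemize}
\item $\bar\rho$ is irreducible;
\item $\bar\rho|_{D_p}\simeq\sm{\bar\varepsilon}{*}{0}{\bar\delta}$ with $\bar\delta$ unramified, $\bar\delta\neq\bar\varepsilon$ and $\bar\delta(\Frob_p)\neq\pm1$;
\item $N(\bar\rho)^-$ is square-free and has an odd number of prime factors.
\end{itemize}
Then $\Sel(K_\infty,f)$ is $\Lambda$-cotorsion for every $f\in\HH$, and for $*\in\{{\rm alg},{\rm an}\}$ we have:
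\begin{enumerate}
\item $\mu^*(f)=0$ for every $f\in\HH$.
\item If $f_1,f_2\in\HH$ lie on the branches $\mathbb T(\mathfrak a_1),\mathbb T(\mathfrak a_2)$ of the Hida family, then
\[
\lambda^*(f_1)-\lambda^*(f_2)=\sum_{\ell\mid N_{f_1}^+N_{f_2}^+}\bigl(e_\ell(\mathfrak a_2)-e_\ell(\mathfrak a_1)\bigr),
\]
where $e_\ell(\mathfrak a)\geqslant0$ is the $\lambda$-invariant of the Euler factor of the branch at $\ell$ \textup{(\S\ref{ss:euler})}.
\end{enumerate}
\end{introthm}

The proof rests on three observations. First, the reduction of the theta element of $f$ is the theta element of a mod $p$ form $\psi_f$ of weight two and level prime to $p$. This is a computation with $2\times2$ matrices. Second, at a split prime the degeneracy operator is translation by an id\`ele of $K$. Removing the bad Euler factors from $\psi_f$ therefore multiplies its theta element by those factors, and by multiplicity one the resulting form $\psi$ is independent of $f$ up to a scalar. Third, the theta element of $\psi$ annihilates the Selmer group of $\bar\rho$ over $K_\infty$. This takes one auxiliary prime, and it gives $\mu^{\rm alg}=0$.

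Thus we do without Hida's control theorem, the freeness of big Hecke modules, big Heegner points, and two-variable $p$-adic $L$-functions. We also do without the divisibility of Bertolini--Darmon \cite{BD05}, from which the vanishing of $\mu^{\rm alg}$ is deduced in \cite{PW,CH15,CKL}. In particular its second reciprocity law and its induction over forms modulo $p^n$ play no part. As in \cite{CKL}, the starting point is Vatsal's theorem for one newform of weight two (Theorem~\ref{vatsal}). Besides this, and standard facts on modular Galois representations and Galois cohomology, we quote only the classical results on modular and Shimura curves stated in \S\ref{ss:geom}.

Several of the ideas come from earlier work. The comparison of imprimitive objects, and the argument of \S\ref{ss:alg}, are those of \cite{GV,EPW}. They were brought to the anticyclotomic setting by Pollack--Weston \cite[\S7]{PW} and Kim \cite{Kim}. Replacing a form of higher weight by a mod $p$ form of weight two on Gross points is an idea of Chida--Hsieh \cite{CH18,CH15}, who use it for weights that are small compared with $p$. The proof of multiplicity one is a monodromy argument in the style of Ribet \cite{Rib}, Helm \cite{Helm} and \cite[\S6]{PW}. Strong approximation is used for Ihara's lemma as in \cite{DT,Vat,CH18}. The classes of \S\ref{ss:res} and their reciprocity law are mod $p$ versions of those of \cite{BD05}, and that law alone was used to bound Selmer groups over ring class fields in \cite{LV,Nek}. Our contribution is to show that these mod $p$ arguments suffice for the whole theorem, and to prove them directly under its hypotheses.

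Sections~\ref{s:forms} and~\ref{s:points} fix notation and recall the results we quote. Section~\ref{s:an} treats the analytic invariants and Section~\ref{s:alg} the algebraic ones. In Section~\ref{s:app} we deduce Theorem~\ref{main} and its consequence for the main conjecture.

\section{Ordinary newforms}\label{s:forms}

The hypotheses of Theorem~\ref{main} are in force throughout, and $N^-=N(\bar\rho)^-$. We take $\cO$ large enough for the finitely many forms under discussion, with uniformizer $\varpi$ and residue field $\F$. Put $\Omega=\Lambda/\varpi\simeq\F[[T]]$, and write $\lambda(x)$ for the order of vanishing of $0\neq x\in\Omega$. Frobenius elements are arithmetic. A \emph{layer} is a finite extension of $K$ in $K_\infty$.

\subsection{Residual representations}

Let $W$ be the space of $\bar\rho$, and $W^-$ its unramified quotient at $p$. The determinant of $W$ is the mod $p$ cyclotomic character $\omega$, so $W$ is odd and hence absolutely irreducible. Put $\bar a_\ell=\operatorname{tr}\bar\rho(\Frob_\ell)$ for $\ell\nmid pN(\bar\rho)$, and $a=\bar a_p=\bar\delta(\Frob_p)$.

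\begin{lemma}\label{image}\leavevmode
\begin{enumerate}
\item For $\ell\mid N^-$, the group $\bar\rho(I_\ell)$ is generated by a nontrivial unipotent element.
\item The group $G=\bar\rho(G_\Q)$ contains $-1$ and an element with eigenvalues $1$ and $2$.
\item $\Gal(K(W)/\Q)=G\times\Gal(K/\Q)$, and $H^0(K_\infty,W)=0$.
\item $H^0(L_w,W^-)=0$ for every layer $L$ and every $w\mid p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell\,\|\,N(\bar\rho)$, inertia at $\ell$ acts tamely and its invariants form a line. Its determinant is trivial, which gives (1). So $p$ divides $|G|$, and by Dickson's theorem $G$ contains a conjugate of $\SL_2(\F_p)$, hence $-1$. Inertia at $p$ acts with diagonal characters $\omega$ and $1$, which completes (2). The field $K$ is ramified at a prime where $W$ is not, which gives the product in (3). The invariants vanish because $W^{G_K}=0$ and $\Gamma$ is pro-$p$. In (4), Frobenius acts by $a^{p^j}$ or $a^{2p^j}$ for some $j$, and $a^2\neq1$.
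\end{proof}

Because $a^2\neq1$, the Serre weight of $\bar\rho$ is $2$. By weight and level optimization \cite{Rib,Dia}, $\bar\rho$ therefore arises from a newform in $S_2(\Gamma_0(N(\bar\rho)))$, which is necessarily ordinary. Let $f_0\in\HH$ be its $p$-stabilization.

From now on we fix two arbitrary forms $f_1,f_2\in\HH$, and $f$ denotes any one of $f_0,f_1,f_2$. Put
\[
\Sigma=\{\ell:\ell\mid N_{f_1}^+N_{f_2}^+\},\qquad M=N_{f_1}^+N_{f_2}^+\prod_{\ell\in\Sigma}\ell^2 .
\]
Note that $N_{f_0}$ divides $N_{f_1}$.

\subsection{Self-dual twists}\label{ss:twist}

Let $f$ have weight $k$ and nebentypus $\epsilon_f$ modulo $p^r$. Since $\det\bar\rho=\omega$, the character $x\mapsto x^{k-2}\epsilon_f(x)$ of $\Z_p^\times$ takes values in $1+\varpi\cO$. Let $\Theta_f$ be its square root with values in that group. We also view $\Theta_f$ as a Galois character through the cyclotomic character. It is the specialization at $f$ of the critical character of \cite[\S2.3]{CKL}.

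The twist $V_f=\rho_f\otimes\Theta_f^{-1}$ has cyclotomic determinant. Let $A_f$ be its quotient by a stable lattice, and $A_f^-$ the quotient of $A_f$ by the image $A_f^+$ of the ordinary line at $p$. Then $A_f[\varpi]\simeq W$ and $A_f^-[\varpi]\simeq W^-$. Put $b_\ell=a_\ell(f)\Theta_f(\ell)^{-1}$ for $\ell\neq p$, and $b_p=a_p(f)$. Thus $b_\ell$ reduces to $\bar a_\ell$ for all $\ell\nmid N_f$, including $\ell=p$.

\subsection{Euler factors and branches}\label{ss:euler}

For $\ell=\mathfrak l\bar{\mathfrak l}$ in $\Sigma$, local-global compatibility gives
\[
P_\ell(f,X):=\det\bigl(1-X\Frob_\ell\mid (V_f)_{I_\ell}\bigr)=
\begin{cases}1-b_\ell X+\ell X^2&\text{if }\ell\nmid N_f,\\ 1-b_\ell X&\text{if }\ell\mid N_f.\end{cases}
\]
The Frobenius elements $\gamma_{\mathfrak l}$ and $\gamma_{\bar{\mathfrak l}}=\gamma_{\mathfrak l}^{-1}$ are nontrivial in $\Gamma$, so they are transcendental over $\F$ in $\Omega$. Hence
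\[
E_\ell(f)=P_\ell(f,\ell^{-1}\gamma_{\mathfrak l})\,P_\ell(f,\ell^{-1}\gamma_{\bar{\mathfrak l}})
\]
is nonzero modulo $\varpi$. Let $e_\ell(f)$ be its $\lambda$-invariant.

The newforms on a branch $\mathbb T(\mathfrak a)$ have a common tame level, and they are specializations of one $q$-expansion with coefficients in a local ring. The factor $E_\ell(\mathfrak a)$ of \cite[\S3.6]{CKL} is given by the formula above over that ring, and $e_\ell(\mathfrak a)$ is by definition the $\lambda$-invariant of its reduction modulo the maximal ideal. Therefore
\begin{equation}\label{branch}
e_\ell(\mathfrak a)=e_\ell(f)\qquad\text{whenever $f$ lies on }\mathbb T(\mathfrak a).
\end{equation}
Branches play no other part in the proof.

\section{Gross points and Heegner points}\label{s:points}

\subsection{Definite quaternion algebras}

Let $B\supset K$ be the definite quaternion algebra of discriminant $N^-$, and $R\supset\cO_K$ a maximal order. For $\ell\nmid N^-$ identify $R_\ell$ with $\mathrm M_2(\Z_\ell)$. We do this so that $K_\ell$ is diagonal when $\ell\neq p$ splits, and so that at $p$ some element of $\cO_K$ has a unit as its upper right entry. (This absorbs the matrices $\varsigma_\ell$ and $\varsigma_p^{(0)}$ of \cite{CH18,CKL} into the identifications.)

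For $m$ prime to $N^-$, let $R(m)$ be the standard Eichler order of level $m$. Let $S(m)$ be the space of $\F$-valued functions on $B^\times\backslash\widehat B^\times/\widehat R(m)^\times$. Such functions are invariant under the centre. Using matrices placed at $\ell$, put
\[
U_\ell\phi(g)=\sum_{j=0}^{\ell-1}\phi\bigl(g\sm\ell j01\bigr),\qquad V_\ell\phi(g)=\phi\bigl(g\sm100\ell\bigr).
\]
Then $V_\ell S(m)\subset S(m\ell)$, operators at different primes commute, and
\begin{equation}\label{UV}
U_\ell V_\ell=\ell,\qquad T_\ell=U_\ell+V_\ell\quad\text{on $S(m)$ if }\ell\nmid m.
\end{equation}
The first identity holds at every level.

\subsection{Sums over Gross points}

For $n\geqslant1$ let $H_n$ be the ring class field of $\cO_n=\Z+p^n\cO_K$. Write $t\mapsto\sigma_t$ for the reciprocity isomorphism from $\cG_n=K^\times\backslash\widehat K^\times/\widehat\cO_n^\times$ to $\Gal(H_n/K)$. Let $\varsigma_n=\sm{p^n}001\in B_p^\times$, and let $\mathcal U_n$ be the group of $u\in\widehat R(M)^\times$ with $u_p\equiv\sm1*01\bmod p^n$. Then $\varsigma_n^{-1}\widehat\cO_n^\times\varsigma_n\subset\widehat\Z^\times\mathcal U_n$. So for any function $\phi$ on $B^\times\backslash\widehat B^\times/\widehat\Z^\times\mathcal U_n$ we may form
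\[
\vartheta_n(\phi)=\sum_{t\in\cG_n}\phi(t\varsigma_n)\,\sigma_t .
\]
Choose $z\in\cO_K\otimes\Z_p$ with upper right entry $1$. The elements $1+p^njz$, for $0\leqslant j<p$, represent the kernel of $\cG_{n+1}\to\cG_n$, and $(1+p^njz)\varsigma_{n+1}\in\varsigma_n\sm pj01\mathcal U_n$. Hence
\begin{equation}\label{dist}
\vartheta_{n+1}(\phi)\ \text{ projects to }\ \vartheta_n(U_p\phi).
\end{equation}

Suppose that $\psi\in S(M)$ satisfies $T_p\psi=a\psi$. In characteristic $p$ we have $U_pV_p=0$, so $U_p^2\psi=aU_p\psi$. The elements $a^{-n}\vartheta_n(U_p\psi)$ are therefore compatible. We let $\theta(\psi)\in\Omega$ be the image of their limit. It is linear in $\psi$. By \eqref{dist}, for each layer $L$ and all large $n$,
\begin{equation}\label{finite}
\theta(\psi)=a^{1-n}\vartheta_n(\psi)\quad\text{in }\F[\Gal(L/K)].
\end{equation}

\subsection{Bad reduction of Shimura curves}\label{ss:geom}

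Let $D$ be square-free and $m$ prime to $D$, with $p\nmid Dm$. If $D$ has an odd number of prime factors, let $X(D,m)$ be the class set of an Eichler order of discriminant $D$ and level $m$. Otherwise let $X(D,m)$ be the corresponding compact Shimura curve over $\Q$, so that $X(1,m)=X_0(m)$. In the second case let $J$ be the Jacobian and $\cT$ its $p$-adic Tate module tensored with $\cO$. We use the following known facts.

\smallskip
\noindent\textbf{(G1)} Let $\mathfrak n$ be an ideal of Hecke operators containing $\varpi$ and almost all $T_\ell-\bar a_\ell$. Then $\cT/\mathfrak n\cT\simeq W^d$ for some $d\geqslant0$, by the Eichler--Shimura relation and \cite{BLR}. If $D=1$ and $\mathfrak n$ is a maximal ideal of the full Hecke algebra with residue field $\F$, then $d\leqslant1$ (Mazur, Ribet \cite[Theorem~5.2(b)]{Rib}).

\smallskip
\noindent\textbf{(G2)} At a prime $q\,\|\,Dm$, the variety $J$ is semistable. Let $\cX$ be the character group of the toric part of its reduction, tensored with $\cO$. Then $\cT/\cT^{I_q}\simeq\cX$, and the Galois group of the unramified quadratic extension $\Q_{q^2}$ acts trivially on it \cite{SGA}. Compatibly with the Hecke operators away from $q$, we have the following descriptions (Deligne--Rapoport, \v Cerednik--Drinfeld; see \cite[\S\S3--4]{Rib}, \cite{Buz}, \cite[\S5]{BD05}).
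\begin{itemize}
\item If $q\mid m$, then $\cX$ is the module of degree zero divisors on $X(Dq,m/q)$.
\item If $q\mid D$, then $\cX$ is the first homology of the dual graph. This graph has edge set $X(D/q,mq)$ and vertex set $X(D/q,m)\times\Z/2$. Over $\Q_{q^2}$ the variety $J$ is the quotient of a split torus by a lattice, and $\cT^{I_q}=\cX^*(1)$ is the Tate module of the torus, where $\cX^*$ is the $\cO$-dual of $\cX$. The valuation on the torus induces the map from $J(\Q_{q^2})$ to $\Phi=\cX^*/\cX$, the component group tensored with $\cO$.
\end{itemize}
The two usual conventions for the $U_\ell$ are conjugate under an Atkin--Lehner involution, so the choice does not affect any dimension below.

\smallskip
\noindent\textbf{(G3)} Let $q\nmid pN^-$ be inert in $K$, and take $(D,m)=(N^-q,M)$. Then $\Phi$ is the module of degree zero divisors on $X(N^-,M)\times\Z/2$, modulo the elements
\[
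(q+1)(x,i)-(T_qx,i+1).
\]
A degree zero divisor supported on Heegner points of conductor prime to $q$ maps to the class in $\Phi$ of its reduction. Fix a place $v$ of $\overline\Q$ above $q$. For each $n$ there is a Heegner point $P_n$ of conductor $p^n$, defined over $H_n$, such that $\sigma_tP_n$ reduces at $v$ to the vertex $(t\varsigma_n,0)$ for all $t\in\cG_n$. All this is compatible with $T_\ell$ for $\ell\nmid qMN^-$. See Edixhoven's appendix to \cite{BD97}, and \cite[\S\S5, 6, 8]{BD05}, \cite[\S1]{Nek}. These statements concern the curve alone and involve no hypothesis on $\bar\rho$.

\section{Anticyclotomic $p$-adic $L$-functions}\label{s:an}

\subsection{Multiplicity one}

In the polynomial ring over $\cO$ on the $T_\ell$ ($\ell\nmid MN^-$) and the $U_\ell$ ($\ell\mid M$), let $\m$ be the maximal ideal generated by $\varpi$, the $T_\ell-\bar a_\ell$, and the $U_\ell$.

\begin{proposition}\label{mult}
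The space $S(M)[\m]$ has dimension at most one.
\end{proposition}

\begin{proof}
For $D\mid N^-$ put $m=MN^-/D$. Define $d(D)$ by $\cT/\m\cT\simeq W^{d(D)}$ if $X(D,m)$ is a curve, and as $\dim\cO[X(D,m)]/\m$ if it is a finite set. We must show that $d(N^-)\leqslant1$.

Let $q\mid N^-$. A newform of level dividing $MN^-$ with residual representation $W$ has level divisible by $q$. Its $U_q$-eigenvalue is the sign by which $\Frob_q$ acts on $W_{I_q}$. So for $D=1$ the omitted operators $U_q$ act on $\cT_\m$ as scalars, and $d(1)\leqslant1$ by (G1).

Now let $X(D,m)$ be a curve, let $q\mid N^-$, and let $\cX$ be the character group at $q$. Write $d=d(D)$. The space $\cX/\m\cX$ is an unramified quotient of $W^d$, so by Lemma~\ref{image}(1) its dimension is at most $d$. On the other hand, choose $\tau\in I_q$ acting nontrivially on $W$. Then $\tau-1$ has rank $d$ on $W^d$, and by (G2) it factors through $\cX/\m\cX$. So $\dim\cX/\m\cX=d$.

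If $q\nmid D$, this dimension is $d(Dq)$, because $\m$ is not Eisenstein. If $q\mid D$, it is $d(D/q)$: the module of vertices vanishes at $\m$, since its discriminant and level are prime to $q$ while $W$ is ramified at $q$. Adding the primes of $N^-$ one at a time, we find $d(N^-)=d(1)$.
\end{proof}

\subsection{$p$-adic $L$-functions and their reductions}\label{ss:L}

Let matrices act on homogeneous polynomials of degree $k-2$ by $(\gamma P)(X,Y)=P((X,Y)\gamma)$. The Jacquet--Langlands transfer of $f$ is a function $\Phi_f$ from $B^\times\backslash\widehat B^\times$ to such polynomials over $\cO$, normalized to be nonzero modulo $\varpi$, which satisfies
\begin{gather}
\Phi_f(gu)=\epsilon_f(d)^{-1}u_p^{-1}\Phi_f(g)\qquad\text{for }u\in\widehat R(N_f^+p^r)^\times,\ u_p=\sm***d,\label{weight}\\
b_p\Phi_f(g)=\sum_{j=0}^{p-1}\sm pj01\Phi_f\bigl(g\sm pj01\bigr).\label{Up}
\end{gather}
At $\ell\nmid pN^-$ it has eigenvalue $a_\ell(f)$ for $T_\ell$, or for $U_\ell$ if $\ell\mid N_f$. Put $\nu(g)=\mathrm{nrd}(g)_p\,|\mathrm{nrd}(g)|_{\mathbf A_f}\in\Z_p^\times$ and
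\[
\phi_f(g)=\Theta_f(\nu(g))\cdot\Phi_f(g)(0,1).
\]
This scalar function is invariant under $B^\times$ and under the centre. It has Hecke eigenvalues $b_\ell$, and $U_p\phi_f=b_p\phi_f$. For $n\geqslant r$ it is $\mathcal U_n$-invariant modulo $p^n$. By \eqref{dist}, the elements $b_p^{-n}\vartheta_n(\phi_f\bmod p^n)$ are compatible. Let $\theta_f\in\Lambda$ be the image of their limit. Then
\[
L_p(f/K)=\theta_f\,\theta_f^*,
\]
where $*$ is the involution inverting the elements of $\Gamma$.

\begin{proposition}\label{reduce}
There is a nonzero $\psi_f\in S(N_f^+)$, with Hecke eigenvalue $b_\ell\bmod\varpi$ at every $\ell\nmid N^-$, such that $\theta_f\bmod\varpi=\theta(\psi_f)$. In particular $T_p\psi_f=a\psi_f$.
\end{proposition}

\begin{proof}
Let $\phi=\phi_f\bmod\varpi$. For every polynomial $P$ we have $\sm pj01P\equiv P(0,1)(jX+Y)^{k-2}$ modulo $p$. So if $\phi$ were zero, \eqref{Up} would give $\Phi_f\equiv0\bmod\varpi$. Thus $\phi\neq0$.

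Since $d^{k-2}\epsilon_f(d)\equiv1\bmod\varpi$, formula \eqref{weight} shows that $\phi\in S(N_f^+p^r)$. The operator $U_p$ lowers the level from $p^i$ to $p^{i-1}$ for $i\geqslant2$, and $U_p\phi=a\phi$. Hence $\phi\in S(N_f^+p)$.

Let $w$ be the involution of $S(N_f^+p)$ given by right translation by $\sm01p0$. The matrices $1$ and $\sm j110$ represent $\GL_2(\Z_p)$ modulo the Iwahori subgroup, and $\sm j110\sm01p0=\sm pj01$. So the trace of $w\phi$ to level $N_f^+$ is $(w+U_p)\phi=(w+a)\phi$. Put
\[
\psi_f=(a^2-1)^{-1}(a+w)\phi\in S(N_f^+).
\]
On $S(N_f^+)$ we have $w=V_p$, so $(a-V_p)\psi_f=\phi$. Applying $U_p$ gives $U_p\psi_f=\phi$, and then $T_p\psi_f=\phi+V_p\psi_f=a\psi_f$. The other eigenvalues are those of $\phi$. Finally, $\theta(\psi_f)$ is by definition the limit of the $a^{-n}\vartheta_n(\phi)$.
\end{proof}

\begin{remark}
With the self-dual twist fixed as in \S\ref{ss:twist}, $L_p(f/K)$ is the usual function up to a unit. In weight two it is that of \cite{BD96}. In higher weight, \cite{CH18} pairs $\varsigma_n\Phi_f$ with a $K^\times$-invariant vector. This gives the same limit because $\varsigma_nP\equiv P(0,1)Y^{k-2}\bmod p^n$; compare \cite[\S2.3]{CL}. In \cite[\S3]{CKL} the function attached to $f$ is a specialization of a two-variable function. That specialization is given by the same sums, formed from a surjective $f$-eigenfunctional on divisors. The reduction of that functional is a nonzero element of some $S(N_f^+p^i)$ with the eigenvalues of $\phi$, so the proof above applies to it as well.
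\end{remark}

\subsection{Comparison}

Define
\[
\psi_f^\Sigma=\prod_{\ell\in\Sigma}P_\ell(f,\ell^{-1}V_\ell)\,\psi_f\in S(M).
\]

\begin{proposition}\label{deplete}
The form $\psi_f^\Sigma$ is a nonzero element of $S(M)[\m]$. For a suitable choice of the primes $\mathfrak l\mid\ell$ we have, in $\Omega$,
\[
\theta(\psi_f^\Sigma)=\prod_{\ell\in\Sigma}P_\ell(f,\ell^{-1}\gamma_{\mathfrak l})\cdot\theta(\psi_f).
\]
\end{proposition}

\begin{proof}
By \eqref{UV}, $U_\ell P_\ell(f,\ell^{-1}V_\ell)$ equals $U_\ell-b_\ell+V_\ell$ if $\ell\nmid N_f$, and $U_\ell-b_\ell$ if $\ell\mid N_f$. In both cases it kills $\psi_f$. Hence $\m$ kills $\psi_f^\Sigma$. The matrix defining $V_\ell$ lies in $K_\ell^\times$, where it is a uniformizer at one prime above $\ell$ and $1$ at the other. Changing variables in $\vartheta_n$ shows that $V_\ell$ multiplies theta elements by $\gamma_{\mathfrak l}$. This proves the formula.

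For the nonvanishing we treat one prime at a time. Let $\psi'$ be a form of some level with $T_q\psi'=\bar a_q\psi'$ for almost all $q$. Suppose that $(1-V_\ell Q(V_\ell))\psi'=0$ for a polynomial $Q$; we show that $\psi'=0$. For all $n$ we have $\psi'=V_\ell^nQ(V_\ell)^n\psi'$, so $\psi'$ is invariant under $\sm1{\ell^{-n}\Z_\ell}01$. Its stabilizer in $\GL_2(\Q_\ell)$ is thus an open subgroup containing all upper unipotent matrices, and so it contains $\SL_2(\Q_\ell)$. By strong approximation $\psi'$ factors through the reduced norm. Since $\widehat\Q^\times=\Q_{>0}\widehat\Z^\times$, it is constant. If it were nonzero we would have $\bar a_q=1+q$ for almost all $q$, contrary to the irreducibility of $\bar\rho$.
\end{proof}

By Propositions~\ref{mult} and~\ref{deplete}, $S(M)[\m]$ is a line. We fix a generator $\psi$ and put $\theta=\theta(\psi)\in\Omega$.

\subsection{Analytic Iwasawa invariants}

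We need the following result, for the form $f_0$ only.

\begin{theorem}[Vatsal \cite{Vat}; see {\cite[Theorem~C]{CH18}}]\label{vatsal}
Let $g$ be the $p$-stabilization of a $p$-ordinary newform in $S_2(\Gamma_0(N))$, where $p\nmid N$ and $(D_K,Np)=1$. Suppose that the inert part of $N$ is a square-free product of an odd number of primes, and that $\bar\rho_g$ is absolutely irreducible. Then $\theta_g\not\equiv0\pmod\varpi$.
\end{theorem}

\begin{theorem}\label{an}
We have $\theta\neq0$, $\mu^{\rm an}(f)=0$, and
\[
\lambda^{\rm an}(f)+\sum_{\ell\in\Sigma}e_\ell(f)=2\lambda(\theta).
\]
\end{theorem}

\begin{proof}
Write $\psi_f^\Sigma=c_f\psi$ with $c_f\in\F^\times$. Propositions~\ref{reduce} and~\ref{deplete} give
\[
L_p(f/K)\prod_{\ell\in\Sigma}E_\ell(f)=c_f^2\,\theta\,\theta^*\qquad\text{in the domain }\Omega .
\]
For $f=f_0$ the left side is nonzero by Theorem~\ref{vatsal}. So $\theta\neq0$, and the left side is nonzero for every $f$. Now compare orders of vanishing.
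\end{proof}

\section{Anticyclotomic Selmer groups}\label{s:alg}

\subsection{Local conditions}

Write $A=A_f$. Let $C$ be $A$ or $A[\varpi^i]$, and let $C^-$ be $A^-$ or $A^-[\varpi^i]$ accordingly. For a prime $w$ of a layer $L$, put
\[
H^1_{\rm f}(L_w,C)=\begin{cases}\ker\bigl(H^1(L_w,C)\to H^1(I_w,C)\bigr)&\text{if }w\nmid p,\\ \ker\bigl(H^1(L_w,C)\to H^1(L_w,C^-)\bigr)&\text{if }w\mid p.\end{cases}
\]
When $C$ is finite, the determinant identifies $C$ with its Cartier dual, and each $H^1_{\rm f}$ is its own exact annihilator under local duality. Let $\Sel(L,C)\subset H^1(L,C)$ be defined by these conditions, and $\Sel^\Sigma(L,C)$ by omitting those above $\Sigma$. Over $K_\infty$ we take direct limits. For $C=W$ these groups do not depend on $f$.

\begin{lemma}\label{local}\leavevmode
\begin{enumerate}
\item $H^1_{\rm f}(K_{\infty,w},A)$ is zero for $w\nmid p$ and divisible for $w\mid p$. In particular $\Sel(K_\infty,A)=\Sel(K_\infty,f)$.
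\item $\Sel^\Sigma(K_\infty,A[\varpi^i])=\Sel^\Sigma(K_\infty,A)[\varpi^i]$ for all $i$.
\item For $\ell\in\Sigma$, the module $\mathcal H_\ell=\bigoplus_{w\mid\ell}H^1(K_{\infty,w},A)$ is divisible of corank $e_\ell(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ lies over $\ell\notin\Sigma\cup\{p\}$, then $A^{I_w}$ is divisible. This is clear if $\ell\nmid N^-$. If $\ell\mid N^-$, then $f$ is special at $\ell$ and $W$ is ramified there, so in a suitable basis the image of inertia is generated by $\sm1101$.

The prime $p$ and the split primes are finitely decomposed in $K_\infty$. At such a prime $K_{\infty,w}$ has $p$-cohomological dimension at most one, so $H^1$ of a divisible module is divisible. Applied to $A^+$ and to $A$, this gives the divisibility in (1) and (3).

Let $w\mid\ell\neq p$. If $\ell$ splits, the residue field of $K_{\infty,w}$ has no extension of degree $p$, so $H^1_{\rm f}=0$. Otherwise the prime of $K$ above $\ell$ splits completely in $K_\infty$, and $H^1_{\rm f}=A^{I_w}/(\Frob_w-1)$. This vanishes because $A^{I_w}$ is divisible and the eigenvalues of $\Frob_\ell$ on $V_f^{I_\ell}$ have complex absolute value $\ell^{1/2}$ or $\ell$. This proves (1).

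By Lemma~\ref{image}(3), $H^1(K_\infty,A[\varpi^i])=H^1(K_\infty,A)[\varpi^i]$. The local conditions correspond because the maps
\[
H^1(I_w,A[\varpi^i])\to H^1(I_w,A),\qquad H^1(K_{\infty,w},A^-[\varpi^i])\to H^1(K_{\infty,w},A^-)
\]
are injective: the first away from $\Sigma$ and $p$ by the divisibility of $A^{I_w}$, the second above $p$ by Lemma~\ref{image}(4). This proves (2).

The corank in (3) is computed as in \cite[Proposition~2.4]{GV}. The group $H^1(K_{\infty,w},A)$ consists of the elements of $H^1(I_\ell,A)=A_{I_\ell}(-1)$ fixed by the prime-to-$p$ part of Frobenius. So its corank is the number of reciprocal roots $\beta$ of $P_\ell(f,X)$ with $\beta\equiv\ell$. There are $p^s$ primes above $\mathfrak l$, where $p^s$ is the index in $\Gamma$ of the closed subgroup generated by $\gamma_{\mathfrak l}$. On the other hand, $\lambda(1-\beta\ell^{-1}\gamma_{\mathfrak l})$ is $p^s$ if $\beta\equiv\ell$, and $0$ otherwise. The same holds for $\bar{\mathfrak l}$.
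\end{proof}

\subsection{The residual Selmer group}\label{ss:res}

As in \cite{BD05}, call a prime $q\nmid pN^-$ \emph{admissible} if it is inert in $K$, if $q^2\not\equiv1\bmod p$, and if $\bar a_q=\eta(q+1)$ with $\eta=\pm1$. Then $q\cO_K$ splits completely in every $H_n$, and $W=\F\oplus\F(1)$ over $K_q$. Accordingly $H^1(K_q,W)$ is the sum of two lines, $H^1(K_q,\F)=H^1_{\rm f}(K_q,W)$ and $H^1(K_q,\F(1))=K_q^\times\otimes\F$, which are dual to each other. Let $\partial:H^1(K_q,W)\to\F$ be the projection to the second line followed by the valuation.

\begin{lemma}\label{cheb}
A nonzero class $s\in H^1(K,W)$ has nonzero localization at some admissible prime.
\end{lemma}

\begin{proof}
Localization at an inert prime commutes with $\Gal(K/\Q)$, so we may replace $s$ by a nonzero eigencomponent. Then $s$ comes from $H^1(\Q,W')$, where $W'$ is $W$ or its twist by the character of $K$. Put $E=K(W)$. By Lemma~\ref{image}, a central element of $\Gal(E/\Q)$ acts on $W'$ by $-1$, so $H^1(E/\Q,W')=0$. Hence $s(G_E)$ is a nonzero Galois-stable subgroup of $W'$, and it spans $W'$.

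By the same lemma, some $g\in G_\Q\smallsetminus G_K$ acts on $W'$ with eigenvalues $1$ and $2$. Represent $s$ by a cocycle. For $h\in G_E$ we have $s(hg)=s(h)+s(g)$, so we can arrange that $s(g)$ is not in the line $(g-1)W'$. Choose a large prime $q$ with Frobenius $g$ in the extension of $E$ cut out by $s$. Then $q$ is inert, $q\equiv2\bmod p$, and $\bar a_q=\pm3$. Since $p>3$, it is admissible. The class $s$ is nonzero in $H^1(\Q_q,W')$, and it remains nonzero over the quadratic extension $K_q$.
\end{proof}

\begin{proposition}\label{recip}
Let $q$ be admissible, $L$ a layer, and $v\mid q$. There is a class $\kappa\in H^1(L,W)$, lying in $H^1_{\rm f}$ at all $w\nmid qM$, such that
\[
\sum_{\sigma\in\Gal(L/K)}\partial\bigl((\sigma\kappa)_v\bigr)\,\sigma=\theta\qquad\text{in }\F[\Gal(L/K)].
\]
\end{proposition}

\begin{proof}
We use the curve $X(N^-q,M)$ and the notation of (G2) and (G3) at $q$. Let $\mathfrak n$ be generated by $\varpi$ and the $T_\ell-\bar a_\ell$ for $\ell\nmid pqMN^-$. Since $T_q\psi=\eta(q+1)\psi$, the function $h(x,i)=\eta^i\psi(x)$ kills the relations in (G3). It therefore defines a linear form $h:\cX^*\to\Phi\to\F$, which vanishes on $\mathfrak n\cX^*$.

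A Frobenius element of $K_q$ acts by $q^2$ on $\cX^*(1)$ and by $1$ on $\cT/\cX^*(1)$. As $q^2-1$ is a unit, $\cX^*(1)$ is a direct summand of the Hecke module $\cT$. Its reduction modulo $\mathfrak n$ is the $q^2$-eigenspace $\F(1)^d$ of $\cT/\mathfrak n\cT\simeq W^d$. Every linear map $\F(1)^d\to\F(1)$ extends to a $G_\Q$-equivariant map $W^d\to W$. So there is a $G_\Q$-equivariant map $\pi:\cT\to W$ whose restriction to $\cX^*(1)$ is $h(1):\cX^*(1)\to\F(1)$.

Choose $\ell_0\nmid pqMN^-$ with $c=\bar a_{\ell_0}-\ell_0-1\neq0$, and take $n$ large. Let
\[
Z=\operatorname{Tr}_{H_n/L}(T_{\ell_0}-\ell_0-1)P_n\in J(L),
\]
and let $\kappa$ be the image under $\pi$ of the Kummer class of $Z$. Over $L_v=K_q$, the Kummer class of $\sigma Z$ is that of any lift of $\sigma Z$ to the uniformizing torus. Hence $\partial((\sigma\kappa)_v)$ is the value of $h$ on the image of $\sigma Z$ in $\Phi$. By (G3),
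\[
\partial\bigl((\sigma\kappa)_v\bigr)=c\sum_{t\in\cG_n,\ \sigma_t|_L=\sigma}\psi(t\varsigma_n).
\]
By \eqref{finite}, this is the required formula once $\kappa$ is divided by $ca^{n-1}$.

It remains to check the local conditions. At $w\nmid pqMN^-$ the class is unramified, because $J$ has good reduction. At $w\mid N^-$ the Kummer class again comes from the Tate module of a split torus, so $\kappa_w$ comes from $H^1(L_w,W^{I_w})$. The map $H^1(I_w,W^{I_w})\to H^1(I_w,W)$ is a twist of $W^{I_w}\to W_{I_w}$, which is zero by Lemma~\ref{image}(1). So $\kappa_w$ is unramified.

At $p$, the variety $J$ has good reduction. The connected part of $J[p]$ over $\Z_p$ has no nonzero unramified quotient, by the uniqueness of finite flat models for $p>2$ \cite{Ray}. So $\cT\to W\to W^-$ factors through the Tate module of the special fibre. For $w\mid p$, the image of $\kappa$ in $H^1(L_w,W^-)$ therefore comes from the Kummer class of the reduction of $Z$, and it is unramified. It vanishes, since $W^-/(\Frob_w-1)=0$ by Lemma~\ref{image}(4).
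\end{proof}

\begin{theorem}\label{fin}
The group $\Sel(K_\infty,W)$ is annihilated by $\theta$, and it is finite.
\end{theorem}

\begin{proof}
Suppose that $\theta\Sel(K_\infty,W)\neq0$. Since $\Gamma$ is pro-$p$, there is a Selmer class $s$ such that $\theta s$ is nonzero and $\Gamma$-invariant. By Lemma~\ref{image}(3), $\theta s$ comes from $H^1(K,W)$. By Lemma~\ref{cheb}, it has nonzero localization at an admissible prime $q$.

Choose a layer $L$ with $s\in\Sel(L,W)$ and $s_w=0$ for all $w\mid M$. This is possible because unramified classes at split primes die in $K_\infty$. Let $\kappa$ be given by Proposition~\ref{recip}. The local Tate pairings of $\kappa$ and $s$ sum to zero, and they vanish away from $q$. Hence
\[
\sum_{\sigma\in\Gal(L/K)}\bigl\langle(\sigma\kappa)_v,(\sigma s)_v\bigr\rangle=0 .
\]
Each $(\sigma s)_v$ lies in the line $H^1_{\rm f}(K_q,W)$. So this says that $\sum_\sigma\partial((\sigma\kappa)_v)\,(\sigma s)_v=0$, that is, $(\theta s)_v=0$. This contradicts the choice of $q$.

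The $\Gamma$-invariants of $\Sel(K_\infty,W)$ come from classes over $K$ that are unramified outside $p$, so they are finite. By Nakayama's lemma, $\Sel(K_\infty,W)^\vee$ is finitely generated over $\Omega$. It is torsion because $\theta\neq0$, and therefore finite.
\end{proof}

\subsection{Algebraic Iwasawa invariants}\label{ss:alg}

\begin{theorem}\label{alg}
The module $\Sel(K_\infty,f)$ is $\Lambda$-cotorsion, $\mu^{\rm alg}(f)=0$, and
\[
\lambda^{\rm alg}(f)+\sum_{\ell\in\Sigma}e_\ell(f)=\dim_\F\Sel^\Sigma(K_\infty,W).
\]
\end{theorem}

\begin{proof}
There are finitely many primes $w$ of $K_\infty$ above $\Sigma$, and each $H^1(K_{\infty,w},W)$ is finite. So $\Sel^\Sigma(K_\infty,W)$ is finite by Theorem~\ref{fin}. By Lemma~\ref{local}(2), $\Sel^\Sigma(K_\infty,A)$ is cofinitely generated over $\cO$. Its submodule $\Sel(K_\infty,f)$ is therefore cotorsion with $\mu=0$, and $\lambda^{\rm alg}(f)$ is its $\cO$-corank.

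Let $C=A[\varpi^i]$. The groups $\Sel(L,C)$ inject into the finite group $\Sel(K_\infty,C)$, so they stabilize under restriction. Corestriction between consecutive layers is then eventually multiplication by $p$, and so $\varprojlim_L\Sel(L,C)=0$. Let $S$ be the set of places dividing $pMN^-\infty$, and $K_S$ the maximal extension of $K$ unramified outside $S$. Consider the Poitou--Tate sequence
\begin{multline*}
H^1(K_S/L,C)\xrightarrow{\ \alpha\ }\bigoplus_{w\in S}\frac{H^1(L_w,C)}{H^1_{\rm f}(L_w,C)}\longrightarrow\Sel(L,C)^\vee\\
\longrightarrow H^2(K_S/L,C)\xrightarrow{\ \beta\ }\bigoplus_{w\in S}H^2(L_w,C).
\end{multline*}
In the direct limit over $L$ the middle term vanishes, so $\alpha$ becomes surjective and $\beta$ injective. Letting $i$ grow and using Lemma~\ref{local}(1), we obtain an exact sequence
\begin{equation}\label{ses}
0\longrightarrow\Sel(K_\infty,f)\longrightarrow\Sel^\Sigma(K_\infty,A)\longrightarrow\bigoplus_{\ell\in\Sigma}\mathcal H_\ell\longrightarrow0 .
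\end{equation}

We claim that $\Sel^\Sigma(K_\infty,A)$ is divisible. Let $s$ belong to it. By Lemma~\ref{local}, over a large layer $L$ we can write $s_w=\varpi y_w$ for every $w\in S$, with $y_w\in H^1_{\rm f}$ for $w\mid p$ and $y_w=0$ for $w\mid N^-$. The obstruction to dividing $s$ by $\varpi$ lies in $H^2(K_S/L,W)$ and is killed by $\beta$. So after enlarging $L$ we have $s=\varpi s'$ with $s'\in H^1(K_S/L,A)$. Each $s'_w-y_w$ is killed by $\varpi$, and so comes from $H^1(L_w,W)$. By the surjectivity of $\alpha$ in the limit, we may alter $s'$ by a class from $H^1(K_S/K_\infty,W)$ so that all these differences lie in $H^1_{\rm f}$. Then $s'\in\Sel^\Sigma(K_\infty,A)$ and still $\varpi s'=s$, which proves the claim.

By the claim and Lemma~\ref{local}(2), the middle term of \eqref{ses} has corank $\dim\Sel^\Sigma(K_\infty,W)$. The formula now follows from Lemma~\ref{local}(3).
\end{proof}

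\section{Applications to the main conjecture}\label{s:app}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorems~\ref{an} and~\ref{alg} to $f_1$ and $f_2$. Since $f_1$ was arbitrary, this gives the cotorsion statement and part (1). In each theorem the right-hand side of the formula is the same for the two forms. Subtracting and using \eqref{branch} gives part (2).
\end{proof}

\begin{corollary}
Suppose that the main conjecture holds for one form in $\HH$. Then it holds for every form in $\HH$ for which either of its two divisibilities is known.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, both $\mu$-invariants vanish on $\HH$, and $\lambda^{\rm alg}-\lambda^{\rm an}$ is constant on it, hence zero. Two elements of $\Lambda$ with the same invariants, one of which divides the other, generate the same ideal.
\end{proof}

In \cite[\S5.2]{CKL} this principle is combined with the divisibilities of Bertolini--Darmon \cite{BD05} and Skinner--Urban \cite{SU}. The outcome is the main conjecture for $p$ split in $K$, weight $k\equiv2\pmod{p-1}$ and trivial nebentypus. That application still requires those two divisibilities, and we have not simplified their proofs.

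\end{document}
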